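\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\IN{{\mathbb N}}
\def\IR{{\mathbb R}}
\def\IQ{{\mathbb Q}}
\def\IZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cT{{\mathcal T}}
\def\In{\subseteq}
\def\mto{\rightrightarrows}
\def\eps{\varepsilon}
\def\lin{\mathrm{span}}
\def\leqW{\leq_{\mathrm W}}
\def\nleqW{\not\leq_{\mathrm W}}
\def\equivW{\equiv_{\mathrm W}}
\def\HBT{\mathsf{HBT}}
\def\WKL{\mathsf{WKL}}
\def\RCA{\mathsf{RCA}}
\def\ACA{\mathsf{ACA}}
\def\ATR{\mathsf{ATR}}
\def\LOC{\mathsf{LOC}}
\def\CLOC{\mathsf{CLOC}}
\def\DP{\mathsf{DP}}
\def\UC{\mathsf{UC}_{\IN^\IN}}
\def\PCA{\Pi^1_1\text{-}\mathsf{CA}}
\def\SSEP{\Sigma^1_1\text{-}\mathsf{SEP}}

\begin{document}

\title{The Hahn-Banach Theorem\\ for Closed Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Hahn-Banach Theorem for Closed Subspaces}
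\institute{}
\maketitle

\begin{abstract}
The separable Hahn-Banach theorem is known to have the strength of weak
K\H{o}nig's lemma, provided that the subspace comes with a dense sequence.
We classify the theorem for subspaces that are merely closed, i.e., given by
their open complement. In reverse mathematics this version is equivalent to
$\ATR_0$, and on every infinite-dimensional computable Banach space it is
Weihrauch equivalent to unique choice on Baire space. We then determine how hard
it is to locate a closed subspace. Relative to an oracle exactly two degrees occur
in infinite dimension: unique choice for quasi-reflexive spaces and
$\Pi^1_1$--comprehension for all others. Finally, we answer questions of Avigad and
Simic by showing that locatedness of closed subspaces is equivalent to $\ATR_0$ for
Hilbert spaces and to $\PCA_0$ for Banach spaces.
\end{abstract}

\section{Introduction}

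The Hahn-Banach theorem has long served as a test case for the logical analysis of
functional analysis. All Banach spaces in this article are real and separable, and
all functionals are linear and bounded.

\begin{theorem}[Hahn-Banach]
If $A$ is a closed subspace of a Banach space $X$, then each functional
$f:A\to\IR$ of norm $1$ is the restriction of a functional $g:X\to\IR$ of norm $1$.
\end{theorem}

Metakides, Nerode and Shore~\cite{MNS85} found a computable instance without a
computable solution. Brown and Simpson~\cite{BS86} proved that the theorem is
equivalent to weak K\H{o}nig's lemma ($\WKL$) in reverse mathematics, and Gherardi
and Marcone~\cite{GM09} obtained the same classification in the Weihrauch lattice.
Recently, Brattka and Sorg~\cite{BS26} studied how the complexity depends on the
space. The problem $\HBT_X$ for a fixed space $X$ is computable if $X^*$ is
strictly convex, whereas $\ell^1$ is as hard as possible.\footnote{As
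in~\cite{GM09}, we regard the norm of $f$ as known, so that it can be normalized.
We quote the results of~\cite{BS26} under this convention.}

\begin{theorem}[Brattka and Sorg 2026]
$\HBT_{\ell^1}\equivW\WKL$.
\end{theorem}

In these results $A$ is {\em separably closed}, i.e., given by a dense sequence,
or even {\em located}, i.e., given by its distance function. However, subspaces
often arise as kernels, eigenspaces or other solution sets. Then all we have at
hand is an enumeration of open balls that exhaust the complement. This is also the
standard meaning of a {\em closed} set in reverse mathematics and in Weihrauch
complexity, and we use the word in this sense. We write $\HBT^-_X$ for the
corresponding Hahn-Banach problem (see Section~\ref{sec:prelim} for all definitions).

One can solve $\HBT^-_X$ by first finding a dense sequence in $A$, which is
possible with $\Pi^1_1$--comprehension ($\PCA$) by a result of Brown~\cite{Bro90}.
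Our first main result shows that the true complexity lies strictly between $\WKL$
and $\PCA$. It is that of unique choice on Baire space ($\UC$), a counterpart of
arithmetical transfinite recursion in the Weihrauch lattice~\cite{KMP20}.
The geometry of the space plays no role.

\begin{theorem}
\label{thm:main}
$\HBT^-_X\equivW\UC$ for every infinite-dimensional computable Banach space $X$.
\end{theorem}

We prove the two reductions in Sections~\ref{sec:upper} and~\ref{sec:lower}.
They have the following non-uniform consequence.

\begin{corollary}
\label{cor:hyp}
Let $X$ be an infinite-dimensional computable Banach space. Every computable
functional of norm $1$ on a co-c.e.\ closed subspace of $X$ has a hyperarithmetic
extension of norm $1$. For every computable ordinal $\alpha$ there is such a
functional all of whose bounded linear extensions compute $\emptyset^{(\alpha)}$.
\end{corollary}

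In Section~\ref{sec:loc} we apply our methods to the problem $\LOC_X$ of finding
the distance function of a closed subspace, and to the analogous problem $\CLOC_X$
for non-empty closed convex sets. Here the geometry does matter, and we obtain a
complete classification. We recall that $X$ is {\em quasi-reflexive} if
$\dim X^{**}/X<\infty$.

\begin{theorem}
\label{thm:loc}
Let $X$ be an infinite-dimensional computable Banach space.
\begin{enumerate}
\item If $X$ is quasi-reflexive, then $\LOC_X\equivW\UC$. Otherwise
      $\LOC_X\equivW\PCA$ relative to some oracle.
\item If $X$ is reflexive, then $\CLOC_X\equivW\UC$. Otherwise
      $\CLOC_X\equivW\PCA$ relative to some oracle.
\end{enumerate}
No oracle is needed for $\ell^1$ and $c_0$, but in general it cannot be omitted.
\end{theorem}

The two degrees are distinct relative to every oracle. Hence reflexivity and
quasi-reflexivity are characterized by Weihrauch degrees, and James'
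space~$J$~\cite{Jam51} separates the linear from the convex problem.
Figure~\ref{fig:table} gives an overview.

\begin{figure}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|c|ccc}
$X$ & example & $\HBT^-_X$ & $\LOC_X$ & $\CLOC_X$\\\hline
reflexive & $\ell^2$ & $\UC$ & $\UC$ & $\UC$\\
quasi-reflexive, not reflexive & $J$ & $\UC$ & $\UC$ & $\PCA$\\
not quasi-reflexive & $\ell^1$, $c_0$ & $\UC$ & $\PCA$ & $\PCA$
\end{tabular}
\end{center}
\caption{The degrees for infinite-dimensional $X$ (entries $\PCA$ relative to an oracle).}
\label{fig:table}
\end{figure}

In reverse mathematics closed subspaces were studied by Avigad and
Simic~\cite{AS06}, who call them {\em closed linear subsets}. They considered the
statements that such sets are located or separably closed, for Hilbert spaces, for
Banach spaces and for eigenspaces of operators. They left the exact strength open,
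with $\ACA_0$ as lower and $\PCA_0$ as upper bound, and we are not aware of a later
solution. In Section~\ref{sec:rm} we classify these statements together with the
Hahn-Banach theorem. For Hilbert spaces neither bound is sharp.

\begin{theorem}
\label{thm:atr}
Over $\RCA_0$ each of the following is equivalent to $\ATR_0$.
\begin{enumerate}
\item Every functional $f$ with $\|f\|\leq1$ on a closed subspace of a Banach space
      $X$ has an extension $g:X\to\IR$ with $\|g\|\leq1$.
\item If a non-empty closed convex subset $C$ of a Banach space misses the open ball
      $B(v,r)$, then some functional $g$ with $\|g\|\leq1$ satisfies
      $g\leq g(v)-r$ on $C$.
\item Every point of a Hilbert space has a nearest point in every closed subspace.
\item Every closed subspace of a Hilbert space is located.
\item Every closed subspace of a Hilbert space is separably closed.
\end{enumerate}
This remains true if the space is fixed to be $\ell^2$, if any bounded extension is
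accepted in (1), or if non-empty closed convex sets are allowed in (3)--(5).
\end{theorem}

\begin{theorem}
\label{thm:pca}
Over $\RCA_0$ each of the following is equivalent to $\PCA_0$.
\begin{enumerate}
\item Every closed subspace of a Banach space is located.
\item Every closed subspace of a Banach space is separably closed.
\end{enumerate}
This remains true if only kernels of bounded operators on $\ell^1$ are considered.
\end{theorem}

Avigad and Simic also asked about the statement that a nearest point exists
whenever the distance exists. We show that it is a theorem of hyperarithmetic
analysis, without determining its exact position among such theorems.

The closest earlier result is due to Humphreys and Simpson~\cite{HS96}, who proved
that the existence of weak$^*$ closures of subspaces of $\ell^1=c_0^*$ requires
$\PCA_0$. The classical background of Theorem~\ref{thm:loc}(1) is the theory of
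weak$^*$ derived sets, where quasi-reflexivity is also the dividing line by results
of Davis and Lindenstrauss~\cite{DL72} and Ostrovskii (see~\cite{Ost01}).
Separation of open and of separably closed convex sets was classified
in~\cite{HS99}, and Neumann~\cite{Neu15} studied the computability of projections
onto convex sets that are given as weakly closed sets.

\section{Weihrauch Complexity and Closed Subspaces}
\label{sec:prelim}

We follow~\cite{BGP21} for Weihrauch complexity, \cite{Sim09} for reverse
mathematics and~\cite{Sac90} for hyperarithmetic theory. A {\em problem} is a
partial multivalued map between represented spaces. We write $F\leqW G$ if one can
compute from each name of an instance of $F$ a name of an instance of $G$, and from
the former together with any name of a solution of the latter a name of a solution
of the original instance. If both computations may use a fixed oracle, then the
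reduction holds {\em relative to an oracle}.

A {\em computable Banach space} $X$ comes with a sequence whose rational linear span
$D=\{s_i:i\in\IN\}$ is dense and on which the norm is computable. Points are
represented by fast Cauchy sequences in $D$. By $\cA_-(X)$ we denote the space of
closed sets $A\In X$, where a name of $A$ lists open balls $B(v_n,r_n)$ with
$v_n\in D$ and rational $r_n\geq0$ whose union is $X\setminus A$. Equivalently, a
name is a procedure that semi-decides $x\notin A$. Sets with a computable name are
{\em co-c.e.\ closed}. From the distance function $d_A$ of a non-empty closed set
one can compute a dense sequence in $A$~\cite{BP03}. As in~\cite{BS26}, a pair
$(f,A)$ with continuous $f:A\to\IR$ is named by a name of $A$ and a code of a
realizer of $f$. For $A\in\cA_-(X)$ this defines a space $\cC_-(X)$.

\begin{definition}[Problems for closed subspaces]
\rm
Let $X$ be a computable Banach space.
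\begin{enumerate}
\item $\HBT^-_X:\In\cC_-(X)\mto\cC(X)$ maps each pair $(f,A)$, where $A$ is a
      subspace and $f$ is linear with $\|f\|=1$, to the set of linear extensions
      $g:X\to\IR$ with $\|g\|=1$.
\item $\CLOC_X:\In\cA_-(X)\to\cC(X),C\mapsto d_C$ is defined for non-empty convex $C$.
\item $\LOC_X$ is the restriction of $\CLOC_X$ to subspaces.
\end{enumerate}
\end{definition}

A {\em tree} is a prefix-closed set $T\In\IN^*$ that contains the empty word $\eps$.
Paths are infinite, and $p|_k$ is the prefix of $p$ of length $k$. We put
$T^+:=\{\eps\}\cup\{0\sigma:\sigma\in T\}$. By Kleene's normal form, conditions that
are $\Sigma^1_1$ or $\Pi^1_1$ in a given name can be uniformly translated into trees.

\begin{definition}[Benchmark problems]
\rm
We use the following problems.
\begin{enumerate}
\item $\UC$: given a tree with exactly one path, find this path.
\item $\SSEP$: given two disjoint $\Sigma^1_1$ subsets of $\IN$, find a separating set.
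\item $\PCA$: given trees $(T_n)_n$, find the characteristic function of the set of
      those $n$ for which $T_n$ has a path.
\end{enumerate}
\end{definition}

The first of the following facts is due to Kihara, Marcone and Pauly~\cite{KMP20},
the others to Brattka, de Brecht and Pauly~\cite{BBP12}. Here $\lim$ is the limit
map on Baire space and $\star$ is the compositional product.

\begin{proposition}
\label{prop:UC}
$\SSEP\equivW\UC$, $\lim\leqW\UC$ and $\UC\star\UC\equivW\UC$.
\end{proposition}

Thus a reduction to $\UC$ may be followed by any fixed arithmetical construction.
The unique path of a tree is hyperarithmetic in the tree, whereas $\PCA$ computes the
hyperjump. Hence $\PCA\nleqW\UC$ relative to every oracle.

In second-order arithmetic we use the codes for Banach spaces, closed sets and
continuous partial functions from~\cite[Chapter~II]{Sim09}. A functional on a closed
subspace $A$ is a continuous partial function that is defined, linear and bounded on
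$A$. The notation $\|f\|\leq1$ abbreviates $(\forall x\in A)\,|f(x)|\leq\|x\|$.
We use that $\ATR_0$ proves $\Sigma^1_1$--choice~\cite[Theorem~V.8.3]{Sim09}, and that
$\WKL_0$ proves the Hahn-Banach theorem for separably closed subspaces~\cite{BS86}
and the separation theorem for two disjoint open convex sets~\cite{HS99}.

\section{The Upper Bound for the Hahn-Banach Theorem}
\label{sec:upper}

We have to extend $f$ without finding any points of $A$. This is possible because
consistency of a finite table of values with $f$ is a $\Pi^1_1$ condition, and
numbers that satisfy $\Pi^1_1$ conditions can be selected hyperarithmetically.
The latter is Kreisel's selection theorem. We include a proof of the two forms that
we need.

\begin{lemma}[Selection]
\label{lem:select}
Let $(T_{k,m})_{k,m}$ be trees such that for every $k$ some $T_{k,m}$ is
well-founded. Then there is a function $c$ such that $T_{k,c(k)}$ is well-founded for
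all $k$. Finding $c$ is reducible to $\UC$, and its existence is provable in $\ATR_0$.
\end{lemma}
\begin{proof}
We write $S\preceq T$ if some map $S\to T$ preserves the strict prefix order. This
$\Sigma^1_1$ relation holds if and only if $T$ has a path or both trees are
well-founded and the rank of $S$ is at most that of $T$. Let $c(k)$ be the least $m$
for which $T_{k,m}$ is well-founded of minimal rank. Then
\[c(k)=m\iff(\forall j)\;T_{k,m}\preceq T_{k,j}\ \text{ and }\
  (\forall j<m)\;T_{k,m}^+\preceq T_{k,j}.\]
So the graph of $c$ is uniformly $\Sigma^1_1$. Since $c$ is total, so is its
complement, and $\SSEP$ yields $c$.

In $\ATR_0$ we consider the following $\Sigma^1_1$ statement $\theta(L)$: $L$ is a
linear order, and there are $k$ and non-empty sets $W_{m,a}\In T_{k,m}$ for $m\in\IN$
and $a\in L$ such that for $b<_La$ each node in $W_{m,a}$ has a child in $W_{m,b}$.
If $\theta(L)$ holds, then $L$ is a well-order, since a descending sequence would
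yield a path of $T_{k,m}$ for every $m$. No $\Sigma^1_1$ formula defines the
well-orders~\cite[Theorem~V.1.9]{Sim09}, so $\theta(L)$ fails for some well-order $L$.
By recursion along $L$ we define
\[W_{k,m,a}:=\{\sigma\in T_{k,m}:(\forall b<_La)\;\sigma\text{ has a child in }W_{k,m,b}\}.\]
Since $\theta(L)$ fails, for every $k$ there is a least $m=:c(k)$ such that some
$W_{k,m,a}$ is empty. By arithmetical transfinite induction the nodes on a path of
$T_{k,m}$ belong to all $W_{k,m,a}$. Hence $T_{k,c(k)}$ is well-founded.
\qed
\end{proof}

We say that $g\in X^*$ {\em solves} a set $R\In X\times\IR$ if $\|g\|\leq1$ and
$g(x)\leq t$ for all $(x,t)\in R$. The next result is an analogue for the dual unit
ball of weak K\H{o}nig's lemma for $\Pi^1_1$ trees, which was studied in~\cite{KMP20}.

\begin{proposition}
\label{prop:compact}
Let $R_n\In X\times\IR$ be uniformly $\Sigma^1_1$ sets such that every finite subset
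of every $R_n$ is solvable. Then there is a sequence $(g_n)_n$ such that $g_n$ solves
$R_n$. Finding it is reducible to $\UC$, and its existence is provable in $\ATR_0$.
\end{proposition}
\begin{proof}
We call $h:\{0,\dots,k\}\to2^{-k}\IZ$ a {\em $k$--table} if for all $i,j,l\leq k$
\begin{equation}
\label{eq:table}
|h(i)|\leq\|s_i\|+2^{-k}\text{ and }|h(i)+h(j)-h(l)|\leq\|s_i+s_j-s_l\|+2^{1-k}.
\end{equation}
There are only finitely many $k$--tables. Such a table is {\em $n$--good} if
\begin{equation}
\label{eq:good}
h(i)\leq t+\|s_i-x\|\text{ for all $i\leq k$ and $(x,t)\in R_n$.}
\end{equation}
This is a $\Pi^1_1$ condition. We claim that an $n$--good $k$--table exists for all
$n,k$. Otherwise $\Sigma^1_1$--choice provides for each $k$--table $h$ a pair
$(x_h,t_h)\in R_n$ that violates~(\ref{eq:good}). Let $g$ solve the finite set of
these pairs. Then $h(i):=2^{-k}\lfloor2^kg(s_i)\rfloor$ defines a $k$--table with
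$h(i)\leq g(s_i)\leq t_h+\|s_i-x_h\|$ for all $i\leq k$, a contradiction.

By Lemma~\ref{lem:select} we obtain $n$--good $k$--tables $h_{n,k}$ for all $n,k$.
We put $h_{n,k}(i):=0$ for $i>k$. The points $(h_{n,k}(i))_{n,i}$ for $k\in\IN$ form a
sequence in the compact space $\prod_{n,i}[-\|s_i\|-1,\|s_i\|+1]$. A cluster point
$(h_n(i))_{n,i}$ can be found with finitely many limits~\cite{BGM12}, and it exists in
$\ACA_0$~\cite[Section~III.2]{Sim09}. Each $h_n$ satisfies (\ref{eq:table}) without
error terms and (\ref{eq:good}) for all $i$. Thus $s_i\mapsto h_n(i)$ is well-defined,
additive and bounded by the norm on $D$, and it extends to a functional $g_n$ with
$\|g_n\|\leq1$. Letting $s_i$ tend to $x$ in~(\ref{eq:good}) shows that $g_n$ solves $R_n$.
\qed
\end{proof}

The analytic and the geometric form of the Hahn-Banach theorem both follow.

\begin{proposition}
\label{prop:upper}
The following tasks are reducible to $\UC$, and $\ATR_0$ proves that they have solutions.
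\begin{enumerate}
\item Given a functional $f$ with $\|f\|\leq1$ on a closed subspace $A\In X$, find an
      extension $g\in X^*$ with $\|g\|\leq1$.
\item Given a non-empty closed convex set $C\In X$ and open balls $B(v_n,r_n)$ that
      miss $C$, find $g_n\in X^*$ with $\|g_n\|\leq1$ and
      $g_n\leq t_n:=g_n(v_n)-r_n$ on $C$.
\end{enumerate}
If the balls in (2) exhaust $X\setminus C$, then $C=\{x:(\forall n)\,g_n(x)\leq t_n\}$.
\end{proposition}
\begin{proof}
For (1) we apply Proposition~\ref{prop:compact} to $R:=\{(a,f(a)):a\in A\}$, which is
$\Sigma^1_1$ in the input. A finite subset is solvable by the usual Hahn-Banach
theorem, applied to the span of finitely many points of $A$. A solution $g$ of $R$
satisfies $g\leq f$ on $A=-A$, and hence it extends $f$.

For (2) we use $R_n:=\{(c-v_n,-r_n):c\in C\}$. If $r_n=0$, then $0$ is a solution.
Otherwise, let $K$ be the convex hull of finitely many points of $C$. The open convex
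sets $K+B(0,r_n/2)$ and $B(v_n,r_n/2)$ are disjoint. A separating functional $g$,
normalized to norm $1$ and with the appropriate sign, satisfies
$g(c)+r_n/2\leq g(v_n)-r_n/2$ for $c\in K$. So finite subsets of $R_n$ are solvable.
The last claim holds since $g_n>t_n$ on $B(v_n,r_n)$.
\qed
\end{proof}

\begin{corollary}
\label{cor:upper}
$\HBT^-_X\leqW\UC$ for every computable Banach space $X$.
\end{corollary}

\section{The Hahn-Banach Theorem in Infinite Dimension}
\label{sec:lower}

For the converse reduction we need coordinates in an arbitrary space. We get them
from an effective version of Mazur's construction of basic sequences.

\begin{lemma}
\label{lem:basic}
Every infinite-dimensional computable Banach space $X$ contains a computable basic
sequence $(e_i)_i$ of unit vectors with the following properties. Its closed span $Y$
has a computable distance function, the basis projections
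$P_m:Y\to\lin\{e_i:i<m\}$ satisfy $\|P_m\|\leq1+2^{-m}$, and the coordinate map
$Y\to c_0,x\mapsto(x_i)_i$ is computable and has norm at most $4$.
\end{lemma}
\begin{proof}
Linear independence of finite tuples is semi-decidable, and finite-dimensional
subspaces of $X$ are nowhere dense. Hence we can compute a dense linearly independent
sequence $(v_j)_j$. Let $\eta_m:=(1+2^{-m})/(1+2^{-m-1})>1$ and $k_0:=0$. Suppose that
$E_m:=\lin\{v_0,\dots,v_{k_m}\}$ contains $e_0,\dots,e_{m-1}$. By Mazur's
lemma~\cite[Lemma~1.a.6]{LT77} there is a unit vector $e$ with
\[\eta_m\cdot\min\{\|y+\lambda e\|:y\in E_m,\ \|y\|=1,\ |\lambda|\leq2\}>1.\]
This condition is open and semi-decidable in $e$. So we can find $j$ such that
$e_m:=v_j/\|v_j\|$ satisfies it, and we put $k_{m+1}:=\max(j,k_m+1)$. Then
$\|y\|\leq\eta_m\|y+\lambda e_m\|$ for all $y\in E_m$ and $\lambda\in\IR$. By iteration
\[\|y\|\leq(1+2^{-m})\|y+z\|\text{ for all $y\in E_m$ and $z\in\lin\{e_i:i\geq m\}$.}\]
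Thus $(e_i)_i$ is basic, $\|P_m\|\leq1+2^{-m}$ and $|x_i|\leq4\|x\|$. Moreover, the
distance from $y\in E_m$ to $\lin\{e_i:i<m\}$ lies between $d_Y(y)$ and
$(1+2^{-m})d_Y(y)$. Hence the numbers $d_Y(v_j)$ are uniformly computable, and so $d_Y$
is computable. To approximate the coordinate sequence of $x\in Y$ in $c_0$, we search
for a rational linear combination of the $e_i$ that is close to $x$.
\qed
\end{proof}

We index the basis by $I:=\IN\times\IN^*$, using a computable enumeration that lists
$(n,\eps)$ before all other pairs $(n,\sigma)$. We call $(x_{n,\sigma})_\sigma$ the
{\em $n$--th block} of $x\in Y$. For $p\in\IN^\IN$ let
\begin{equation}
\label{eq:u}
\gamma_n:=4^{-n-3}\text{ and }u_{n,p}:=\sum_{k=0}^\infty\gamma_n^k\,e_{n,p|_k},
\text{ so that }\|u_{n,p}-e_{n,\eps}\|\leq2\gamma_n.
\end{equation}
For a sequence $\cT=(T_n)_n$ of trees let $A_\cT$ be the set of all $x\in Y$ that
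satisfy the following conditions for all $n,\sigma,\tau$:
\begin{enumerate}
\item[(a)] $x_{n,\sigma}=0$ if $\sigma\notin T_n$,
\item[(b)] $x_{n,\sigma}\cdot x_{n,\tau}=0$ if $\sigma\neq\tau$ and $|\sigma|=|\tau|$,
\item[(c)] $\sup_jx_{n,\sigma j}+\inf_jx_{n,\sigma j}=\gamma_nx_{n,\sigma}$.
\end{enumerate}
In the presence of (b), the left-hand side of (c) is a continuous substitute for the
sum $\sum_jx_{n,\sigma j}$. The conditions are not linear, but their solution set can be.

\begin{lemma}
\label{lem:AT}
The set $A_\cT\in\cA_-(X)$ can be computed from $\cT$. A point $x\in Y$ belongs to
$A_\cT$ if and only if for each $n$ its $n$--th block is zero or is that of
$x_{n,\eps}u_{n,p}$ for a path $p$ of $T_n$. If $x_{n,\eps}\neq0$, then $p$ can be
computed from $x$ and $n$. If each $T_n$ has at most one path, then $A_\cT$ is a subspace.
\end{lemma}
\begin{proof}
Both sides of the equations (a)--(c) are computable functions on $c_0$. We semi-decide
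$x\notin A_\cT$ by testing in parallel whether $d_Y(x)>0$ and whether some equation
fails. The behavior of the second test outside of $Y$ is irrelevant.

Let $x\in A_\cT$. By (b) each level of the $n$--th block has at most one non-zero
entry, so (c) says that $\sum_jx_{n,\sigma j}=\gamma_nx_{n,\sigma}$. If $x_{n,\eps}=0$,
then the block vanishes by induction on the level. Otherwise level $k$ has exactly one
non-zero entry, its value is $\gamma_n^kx_{n,\eps}$, and the positions of these entries
form a path $p$. It lies in $T_n$ by (a) and it can be found by search. Conversely,
blocks of the stated form satisfy (a)--(c). If $T_n$ has at most one path, then the
permitted $n$--th blocks form a linear space of dimension at most one.
\qed
\end{proof}

\begin{proposition}
\label{prop:lower}
$\UC\leqW\HBT^-_X$ and $\UC\leqW\LOC_X$ for every infinite-dimensional computable
Banach space $X$.
\end{proposition}
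\begin{proof}
Given a tree $T$ with a unique path $p$, we put $T_n:=T$ for all $n$ and compute the
subspace $A:=A_\cT$. We write $u_n:=u_{n,p}$. By Lemma~\ref{lem:AT} we can compute $p$
from any non-zero point of $A$. Such a point can be computed from $d_A$, which proves
the second reduction.

For the first one, let $\xi_{\langle k,j\rangle}:=1$ if $p(k)=j$ and
$\xi_{\langle k,j\rangle}:=-1$ otherwise, and consider
\[f_p:A\to\IR,\ x\mapsto\sum_{n=0}^\infty2^{-n-1}\xi_nx_{n,\eps}.\]
Then $0<\|f_p\|\leq4$. We claim that $\|f_p\|$ can be computed from $p$. For $m\geq1$
let $F_m$ be the set of those $n$ for which $(n,\eps)$ is among the first $m$ indices.
The norm $N_m$ of $f_p$ on the span of the independent vectors $u_n$ with $n\in F_m$
can be computed from $p$, and so can
\[\delta_m:=2^{-m}+4\sum_{n\in F_m}\|u_n-P_mu_n\|\text{ and }
  \rho_m:=4\sum_{n\notin F_m}2^{-n-1}.\]
Both sequences tend to $0$, the first one by dominated convergence, because
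$\|u_n-P_mu_n\|\leq2\gamma_n$ for $n\in F_m$. For $x\in A$ with $\|x\|\leq1$ let
$x':=\sum_{n\in F_m}x_{n,\eps}u_n$. Our enumeration of $I$ ensures $P_mx'=P_mx$. Hence
$\|x'\|\leq\|P_mx\|+\|x'-P_mx'\|\leq1+\delta_m$, and also $|f_p(x)-f_p(x')|\leq\rho_m$.
This yields
\[N_m\leq\|f_p\|\leq(1+\delta_m)N_m+\rho_m\]
and proves the claim.

Now $f:=f_p/\|f_p\|$ has norm $1$, and it can be evaluated on $A$ without prior
knowledge of $p$. Given $x\in A$ and a precision $2^{-k}$, we wait until we see
$\|x\|<2^{-k}$ or $x\neq0$. In the first case $0$ approximates $f(x)$ well enough.
In the second case we compute $p$ from $x$, then $\|f_p\|$, and then $f(x)$. Thus we
can compute $(f,A)\in\cC_-(X)$ from $T$.

If $g\in X^*$ extends $f$, then $\xi_ng(u_n)=2^{-n-1}/\|f_p\|\geq2^{-n-3}$, and
(\ref{eq:u}) implies
\begin{equation}
\label{eq:decode}
\xi_n\,g(e_{n,\eps})\geq2^{-n-3}-2^{-2n-5}\|g\|.
\end{equation}
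For $\|g\|=1$ the right-hand side is positive for all $n$. So the signs of the numbers
$g(e_{n,\eps})$ determine $p$.
\qed
\end{proof}

Together with Corollary~\ref{cor:upper} this proves Theorem~\ref{thm:main} and the
first part of Corollary~\ref{cor:hyp}. For the second part we start from a computable
tree whose unique path computes $\emptyset^{(\alpha)}$ (see~\cite[Chapter~II]{Sac90}).
For any bounded $g$ the right-hand side of~(\ref{eq:decode}) is positive for all but
finitely many $n$, so every name of $g$ computes the path.

\section{Locating Closed Subspaces and Convex Sets}
\label{sec:loc}

The condition $d_C(s_i)<q$ is $\Sigma^1_1$ in a name of $C$, and distance functions are
$1$--Lipschitz. Hence $\LOC_X\leqW\CLOC_X\leqW\PCA$ for every $X$. To improve this
bound, we first describe $C$ by half-spaces with the help of
Proposition~\ref{prop:upper}. We call a bounded sequence $(y_m)_m$ {\em escaping} if
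the closed convex hulls of its tails $\{y_i:i\geq m\}$ have empty intersection. By weak
compactness, reflexive spaces contain no escaping sequences.

\begin{proposition}
\label{prop:reflexive}
$\CLOC_X\leqW\UC$ for every reflexive computable Banach space $X$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:upper} we obtain $g_n,t_n$ with
$C=\{y:(\forall n)\,g_n(y)\leq t_n\}$. The sets
\begin{equation}
\label{eq:U}
U_m:=\{y\in X:(\forall n\leq m)\;g_n(y)<t_n+2^{-m}\}
\end{equation}
are open, convex and decreasing, they contain $C$, and $\bigcap_m\overline{U_m}=C$.
For $x\in D$ the number $\delta(x):=\sup_m\inf\{\|x-y\|:y\in U_m\cap D\}$ is uniformly
arithmetical in these data, and $\delta(x)\leq d_C(x)$. Suppose that
$\delta(x)<q<d_C(x)$ for some $q\in\IQ$. Then we can search for $y_m\in U_m\cap D$ with
$\|x-y_m\|<q$. A point in the closed convex hulls of all tails would lie in $C$ and
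within distance $q$ of $x$. So $(y_m)_m$ is escaping, which is impossible. Thus
$d_C=\delta$ on $D$, and Proposition~\ref{prop:UC} applies.
\qed
\end{proof}

For subspaces less is needed. We use the classical fact that total subspaces of the
dual of a quasi-reflexive space are norming (see~\cite{DL72,Ost01}), and we include its
short proof.

\begin{proposition}
\label{prop:quasi}
$\LOC_X\leqW\UC$ for every quasi-reflexive computable Banach space $X$.
\end{proposition}
\begin{proof}
A functional that is bounded above on the subspace $A$ vanishes on it. So
Proposition~\ref{prop:upper} provides functionals with $A=\bigcap_n\ker g_n$. Let $G$ be
their linear span and $|x|_G:=\sup\{g(x):g\in G,\|g\|<1\}$. This continuous seminorm
vanishes on $A$. It is uniformly arithmetical in $(g_n)_n$, as rational combinations
suffice in the supremum.

Let $Z:=X/A$. Then $Z^{**}/Z$ is a quotient of $X^{**}/X$ and hence finite-dimensional.
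We regard $G$ as a subspace of $Z^*$. Its annihilator $G^\perp\In Z^{**}$ meets $Z$ only
in $0$. So $G^\perp$ is finite-dimensional and $Z+G^\perp$ is closed. The canonical map
$Z\to Z^{**}/G^\perp=G^*$ is therefore injective with closed range, and hence bounded
below. This means that $d_A\leq c\,|\cdot|_G$ for some constant $c$. We claim that
\[d_A(x)=\sup_{k\in\IN}\,\inf_{v\in D}\,(\|x-v\|+k|v|_G).\]
Letting $v$ approach points of $A$ shows that each infimum is at most $d_A(x)$. For
$k\geq c$ we have $\|x-v\|+k|v|_G\geq\|x-v\|+d_A(v)\geq d_A(x)$. The formula is
arithmetical and does not mention $c$, so Proposition~\ref{prop:UC} applies.
\qed
\end{proof}

For the lower bounds we need several independent copies of the sequences in James'
characterization of reflexivity~\cite{Jam64}. Similar systems were constructed by Davis
and Johnson~\cite{DJ73}. A {\em James system} with a set $R$ of rows consists of
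$b_{r,i}\in X$, $\varphi_{r,j}\in X^*$ and positive integers $M_r$ for $r\in R$ and
$i,j\in\IN$, such that $\|b_{r,i}\|\leq1$, $\|\varphi_{r,j}\|\leq M_r$,
\[\lim_{j\to\infty}\varphi_{r,j}(x)=0\text{ for all $x\in X$, and }
\varphi_{r,j}(b_{r',i})=\begin{cases}1&\text{if $r=r'$ and $j\leq i$}\\
0&\text{otherwise.}\end{cases}\]
In $\ell^1(\IN^2)$ we can take $b_{r,i}=e_{r,i}$ and
$\varphi_{r,j}(x)=\sum_{i\geq j}x_{r,i}$. In $c_0(\IN^2)$ we can take
$b_{r,i}=\sum_{j\leq i}e_{r,j}$ and $\varphi_{r,j}(x)=x_{r,j}$. Both systems are computable.

\begin{lemma}
\label{lem:James}
If $X$ is not reflexive, then it has a James system with one row. If $X$ is not
quasi-reflexive, then it has a James system with $R=\IN$.
\end{lemma}
\begin{proof}
We use Helly's theorem: if $Z$ is a Banach space, $\zeta\in Z^{**}$ and $c>\|\zeta\|$,
then on any finite subset of $Z^*$ the functional $\zeta$ agrees with some $z\in Z$ with
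$\|z\|\leq c$. We treat the pairs $(r,j)$ one at a time, with $j$ increasing within each
row. We also choose $z_r\in X^{**}$ with $\|z_r\|<1$ and $\Phi_r\in X^{***}$ with
$\Phi_r|_X=0$. For all objects chosen so far we maintain that $\Phi_r(z_{r'})$ and
$z_{r'}(\varphi_{r,j})$ are $1$ if $r=r'$ and $0$ otherwise.

Before treating $(r,0)$, we choose $z_r\in X^{**}\setminus X$ of norm less than $1$ that
annihilates all earlier $\varphi_{r',j}$ and is annihilated by all earlier $\Phi_{r'}$.
For the first row there are no such conditions. For later rows they define a subspace of
finite codimension in $X^{**}$, which is not contained in $X$ if $\dim X^{**}/X=\infty$.
Applying the earlier $\Phi_{r'}$ shows that $z_r$ is not in the closed subspace spanned by
$X$ and the finitely many earlier $z_{r'}$. We choose $\Phi_r$ vanishing on this subspace
with $\Phi_r(z_r)=1$, and $M_r>\|\Phi_r\|$.

To treat $(r,j)$, we first choose $\varphi_{r,j}\in X^*$ of norm at most $M_r$ that agrees
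with $\Phi_r$ on all $z_{r'}$ and $b_{r',i}$ chosen so far and on $s_0,\dots,s_j$. Then we
choose $b_{r,j}\in X$ of norm at most $1$ that agrees with $z_r$ on all $\varphi_{r',i}$
chosen so far. Thus $\varphi_{r,j}(b_{r',i})$ is $0$ if the vector was chosen before the
functional, and it is $z_{r'}(\varphi_{r,j})$ otherwise, as required. Finally,
$(\varphi_{r,j})_j$ is bounded and eventually zero on each $s_i$, so it tends to $0$ pointwise.
\qed
\end{proof}

\begin{proposition}
\label{prop:hard}
Let $X$ be a computable Banach space. Then $\PCA\leqW\LOC_X$ relative to any James system
with $R=\IN$, and $\PCA\leqW\CLOC_X$ relative to any James system with one row.
\end{proposition}
\begin{proof}
Let trees $(T_n)_n$ be given. For the first reduction we index the rows by $I$. Replacing
$T_n$ by $T_n^+$, we can assume that all paths start with $0$. We put
$\beta_n:=1/(4M_{(n,\eps)})$ and compute the closed subspace $A$ of all $x$ such that for
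all $n,\sigma,j$
\[\varphi_{(n,\sigma),j}(x)-\varphi_{(n,\sigma),j+1}(x)=
\begin{cases}\beta_n^{-1}\varphi_{(n,\sigma j),0}(x)&\text{if }\sigma j\in T_n\\
0&\text{otherwise.}\end{cases}\]
If $p$ is a path of $T_n$, then $u:=\sum_k\beta_n^k\,b_{(n,p|_k),p(k)}$ belongs to $A$.
Indeed, both sides equal $\beta_n^k$ for this $n$ and $\sigma j=p|_{k+1}$, and both vanish
in all other equations. Hence $d_A(b_{(n,\eps),0})\leq2\beta_n$.

Conversely, let $x\in A$ and $\varphi_{(n,\sigma),0}(x)\neq0$. Since
$\varphi_{(n,\sigma),j}(x)$ tends to $0$, the left-hand side is non-zero for some $j$.
Then $\sigma j\in T_n$ and $\varphi_{(n,\sigma j),0}(x)\neq0$, and by iteration we get a path.
So if $T_n$ is well-founded, then $\varphi_{(n,\eps),0}$ vanishes on $A$ and
$d_A(b_{(n,\eps),0})\geq1/M_{(n,\eps)}=4\beta_n$. Thus $d_A$ decides which trees have a path.

For the second reduction we omit the row index. The functionals
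$\psi_i:=\varphi_i-\varphi_{i+1}$ are biorthogonal to the $b_i$, they have norm at most $2M$,
and $\sum_i\psi_i(x)=\varphi_0(x)$. We reindex the $\psi_i$ and $b_i$ by $I$ and put
$\beta:=1/(8M)$. Let $C$ be the closed convex cone of all $x$ such that all
$\psi_{n,\sigma}(x)$ are non-negative, $\psi_{n,\sigma}(x)=0$ for $\sigma\notin T_n$, and all
inequalities
\[\sum_{j<m}\psi_{n,\sigma j}(x)\leq\beta\,\psi_{n,\sigma}(x)\text{ and }
  \sum_{l<m}\psi_{l,\eps}(x)\leq(1-\beta)\varphi_0(x)\]
hold. For $x\in C$ we can rearrange the non-negative series and obtain
\[\varphi_0(x)=\sum_n\psi_{n,\eps}(x)+\sum_{n,\sigma}\sum_j\psi_{n,\sigma j}(x)
\leq(1-\beta)\varphi_0(x)+\beta\sum_{n,\sigma}\psi_{n,\sigma}(x)=\varphi_0(x).\]
This forces $\sum_j\psi_{n,\sigma j}(x)=\beta\psi_{n,\sigma}(x)$ for all $n,\sigma$, so every
node with a positive value has a child with a positive value. If $T_n$ is well-founded, then
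$\psi_{n,\eps}$ therefore vanishes on $C$ and $d_C(b_{n,\eps})\geq4\beta$. If $T_n$ has a path
$p$, then $\sum_k\beta^kb_{n,p|_k}\in C$ and $d_C(b_{n,\eps})\leq2\beta$.
\qed
\end{proof}

It remains to show that the oracle is necessary. We use tree spaces of the kind employed by
Bossard~\cite{Bos02}.

\begin{proposition}
\label{prop:oracle}
There is a computable Banach space $X$ that is not quasi-reflexive and in which every
non-empty co-c.e.\ closed convex set has a hyperarithmetic distance function. In particular,
$\PCA\nleqW\CLOC_X$.
\end{proposition}
\begin{proof}
For a tree $T$ let $X_T$ be the completion of the finitely supported functions $x:T\to\IR$
under the norm
\[\|x\|:=\sup\Bigl(\sum_i\Bigl(\sum_{\sigma\in J_i}|x_\sigma|\Bigr)^2\Bigr)^{1/2},\]
where the supremum ranges over finite families of chains $J_i\In T$ such that nodes from
different chains are incomparable. This is a computable Banach space uniformly in $T$. The
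hyperplane $x_\eps=0$ is the $\ell^2$--sum of the spaces of the immediate subtrees. By induction
on the rank, $X_T$ is reflexive for well-founded $T$. A path of $T$ spans a copy of $\ell^1$, in
which case $X_T$ is not quasi-reflexive.

Let $(T_e)_e$ be a computable sequence of trees for which $S:=\{e:T_e\text{ has a path}\}$ is
$\Sigma^1_1$--complete. Let $H$ be the set of those $e$ for which the dense set $D$ of $X_{T_e}$
contains a hyperarithmetic escaping sequence. Then $H\In S$. Being escaping is a $\Pi^1_1$
property, and by Kleene's theorem $\Pi^1_1$ is closed under existential quantification over
hyperarithmetic functions. Hence $H$ is $\Pi^1_1$, and there is some $e\in S\setminus H$. We put
$X:=X_{T_e}$.

For a co-c.e.\ closed convex $C\neq\varnothing$ the data $(g_n,t_n)_n$ in the proof of
Proposition~\ref{prop:reflexive} can be chosen hyperarithmetic. If $\delta(x)<d_C(x)$ for some
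$x\in D$, then these data compute an escaping sequence in $D$, contrary to $e\notin H$. So
$d_C=\delta$ on $D$, and $d_C$ is hyperarithmetic.
\qed
\end{proof}

Theorem~\ref{thm:loc} now follows from Lemma~\ref{lem:James} and
Propositions~\ref{prop:lower}, \ref{prop:reflexive}, \ref{prop:quasi}, \ref{prop:hard}
and~\ref{prop:oracle}.

\section{The Hahn-Banach Theorem in Reverse Mathematics}
\label{sec:rm}

We call a sequence of trees {\em thin} if each of its trees has at most one path. The following
lemma is a variant of Simpson's characterizations of
$\ATR_0$~\cite[Theorems~V.5.1, V.5.2]{Sim09}, and it is proved by his method.

\begin{lemma}
\label{lem:thin}
Over $\RCA_0$ each of the following implies $\ATR_0$.
\begin{enumerate}
\item For every thin sequence $(T_n)_n$ the property ``$T_n$ has a path'' is $\Sigma^0_1$ in
      some set.
\item For every thin sequence $(T_n)_n$ there is a set $Z$ such that $n\in Z\iff p(0)=0$,
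      whenever $p$ is a path of $T_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first derive $\ACA_0$. Let $h:\IN\to\IN$ be injective. The tree
$\{0^k:(\forall i<k)\,h(i)\neq n\}$ has a path if and only if $n$ is not in the range of $h$.
So under (1) the range exists by $\Delta^0_1$--comprehension. If we add the nodes $(i+1)0^k$ for
$h(i)=n$, then each tree has exactly one path, and the set $Z$ from (2) is the complement of the
range.

Given $\ACA_0$, statement (1) says that $\{n:T_n\text{ has a path}\}$ exists for every thin
sequence. This implies $\ATR_0$ by~\cite[Theorem~V.5.2]{Sim09}.

Now we assume (2). Let $L$ be a well-order and let $\theta(m,W)$ be arithmetical. For $a\in L$ let
$H(a,W)$ say that $W$ results from iterating $\theta$ along the predecessors of $a$. There is at
most one such $W$. In $\ACA_0$ the sets that satisfy an arithmetical formula correspond bijectively
to the paths of a tree, uniformly in the parameters~\cite[Lemma~V.5.4]{Sim09}. Hence there is a thin
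family $(T_{m,a})$ such that $T_{m,a}$ has a path starting with $0$ if
$(\exists W)(H(a,W)\wedge\theta(m,W))$, and a path starting with $1$ if
$(\exists W)(H(a,W)\wedge\neg\theta(m,W))$. Let $Z$ be given by (2) and let
$Z^a:=\{(m,b)\in Z:b<_La\}$. If $H(a,Z^a)$, then $(m,a)\in Z\iff\theta(m,Z^a)$ for all $m$. By
arithmetical transfinite induction, $Z$ is the iteration of $\theta$ along $L$.
\qed
\end{proof}

We use the sets $A_\cT$ for $Y=\ell^2(I)$ with its unit vector basis. For this space the proof of
Lemma~\ref{lem:AT} works in $\RCA_0$. The suprema and infima in (c) are $1$--Lipschitz functions with
explicit values on finitely supported vectors, so $A_\cT$ has a code as a closed set. The inductions
on levels are $\Sigma^0_1$ or $\Pi^0_1$, and the path of a non-zero block is $\Delta^0_1$ in $x$.

\begin{proof}[of Theorem~\ref{thm:atr}]
By Proposition~\ref{prop:upper}, $\ATR_0$ proves (1) and (2). For a non-empty closed convex subset
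$C$ of a Hilbert space it also provides the sets $U_m$ from~(\ref{eq:U}). We continue in $\ACA_0$.
Given $x$, the distances $d_m$ from $x$ to $U_m$ increase to a limit $\delta$ with
$\delta\leq\|x-c\|$ for all $c\in C$. We choose $y_m\in U_m\cap D$ with
$\|x-y_m\|^2<\delta^2+2^{-m}$. For $l\geq m$ the midpoint of $y_m$ and $y_l$ lies in $U_m$, so the
parallelogram law gives
\[\|y_m-y_l\|^2\leq4(\delta^2+2^{-m})-4d_m^2.\]
Thus $(y_m)_m$ converges, and its limit is a point of $C$ at distance $\delta$ from $x$. This
arithmetical construction can be performed for all $x\in D$ at once. It yields $d_C$, and the nearest
points form a dense sequence in $C$. This proves (3)--(5) for convex sets.

For the reversals we work in $\RCA_0$. Let $\cT=(T_n)_n$ be thin and $A:=A_\cT\In\ell^2(I)$. If $A$
is located, then $T_n$ has a path if and only if $d_A(e_{n,\eps})<1$. If $A$ has a dense sequence,
then $T_n$ has a path if and only if some member $y$ of this sequence satisfies $y_{n,\eps}\neq0$.
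Next, let $y\in A$ be nearest to
\begin{equation}
\label{eq:w}
w:=\sum_{n=0}^\infty2^{-n}e_{n,\eps}.
\end{equation}
Then $T_n$ has a path if and only if $y_{n,\eps}\neq0$. Indeed, if $p$ is a path and $y_{n,\eps}=0$,
then the $n$--th block of $y$ vanishes and $\langle w-y,u_{n,p}\rangle=2^{-n}$, although $w-y$ is
orthogonal to $A$. So each of (3)--(5) implies $\ATR_0$ by Lemma~\ref{lem:thin}(1).

Now we assume that functionals $f$ with $\|f\|\leq1$ on closed subspaces of $\ell^2$ have bounded
extensions. Given a thin sequence $(S_k)_k$, we put $T_{\langle k,i\rangle}:=S_k$ and
\[f(x):=\sum_{n=0}^\infty2^{-n-1}
\max\bigl(-|x_{n,\eps}|,\,\min(|x_{n,\eps}|,\,\gamma_n^{-1}x_{n,(0)})\bigr),\]
where $(0)$ is the word with the single letter $0$. This series of Lipschitz functions converges
effectively and uniformly on bounded sets, so $f$ has a code as a continuous function on $\ell^2(I)$.
On $A$ the $n$--th maximum equals $x_{n,\eps}$ if $T_n$ has a path starting with $0$, and it vanishes
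otherwise. Hence $f$ is linear on $A$ with $\|f\|\leq1$. Let $g$ be an extension with $\|g\|\leq M$.
For each $k$ we compute some $n=\langle k,i\rangle$ with $2^n\geq M$. If $p$ is a path of $S_k$, then
$g(u_{n,p})$ is $2^{-n-1}$ if $p(0)=0$ and it is $0$ otherwise. By~(\ref{eq:u}) it differs from
$g(e_{n,\eps})$ by at most $2^{-n-5}$. We put $k$ into $Z$ if a rational approximation of
$g(e_{n,\eps})$ with precision $2^{-n-5}$ exceeds $2^{-n-2}$. Then Lemma~\ref{lem:thin}(2) yields $\ATR_0$.

Finally, (2) provides such bounded extensions. If $f$ does not vanish on $A$, then the closed convex
set $C:=\{x\in A:f(x)=1\}$ contains a point $c$ and misses $B(0,1)$. Let $g\leq-1$ on $C$. For $a\in A$
the line $c+\IR(a-f(a)c)$ lies in $C$, so $g$ is constant on it. Hence $g/g(c)$ extends $f$.
\qed
\end{proof}

On $\ell^1$ the sum over the children of a node is continuous. This allows us to use arbitrary trees.

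\begin{proof}[of Theorem~\ref{thm:pca}]
In $\PCA_0$ closed sets are separably closed~\cite{Bro90}, and the distance function is arithmetical
in a dense sequence. Conversely, given any trees $\cT=(T_n)_n$, we define in $\RCA_0$ an operator $K$
on $\ell^1(I)$ with $\|K\|\leq2$ by
\[(Kx)_{n,\sigma}:=\gamma_nx_{n,\sigma}-\sum_{j:\,\sigma j\in T_n}x_{n,\sigma j}.\]
Let $A:=\ker K$. If $p$ is a path of $T_n$, then $u_{n,p}\in A$. If $x\in A$ and $x_{n,\sigma}\neq0$,
then we can search for $j$ with $\sigma j\in T_n$ and $x_{n,\sigma j}\neq0$, and by
$\Sigma^0_1$--induction this search can be iterated. So $T_n$ has a path if and only if
$x_{n,\eps}\neq0$ for some $x\in A$. This is $\Sigma^0_1$ in any dense sequence of $A$, and if $d_A$
exists, then it is equivalent to $d_A(e_{n,\eps})<1$. In both cases Lemma~\ref{lem:thin}(1) yields
$\ACA_0$, and hence $\{n:T_n\text{ has a path}\}$ exists. This implies $\PCA_0$
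by~\cite[Lemma~VI.1.1]{Sim09}.
\qed
\end{proof}

For thin $\cT$ we have $\ker K=A_\cT$. So on $\ell^1$ the lower bound of Theorem~\ref{thm:main} is
already attained by kernels of operators.

We close with the statement $\DP$: if $A$ is a closed subspace of a Hilbert space and the distance from
$x$ to $A$ exists, then $A$ contains a point nearest to $x$. We compare it with {\em $\Pi^1_1$--separation},
which says that disjoint $\Pi^1_1$ classes of numbers are separated by a set, and with
{\em unique choice}, which is the scheme
$(\forall n)(\exists!W)\,\theta(n,W)\to(\exists(W_n)_n)(\forall n)\,\theta(n,W_n)$ for arithmetical $\theta$.

\begin{proposition}
Over $\RCA_0$, $\Pi^1_1$--separation implies $\DP$. Over $\RCA_0$ with $\Sigma^1_1$--induction, $\DP$
implies unique choice.
\end{proposition}
\begin{proof}
Let $d$ be the distance from $x$ to $A$. The classes $A_k:=\{a\in A:\|x-a\|^2<d^2+4^{-k-2}\}$ are
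non-empty and decreasing. By the parallelogram law they have diameter at most $2^{-k-1}$. By
$\Pi^1_1$--separation there is a set $Z$ that contains all $(i,k)$ with $A_k\In B(s_i,2^{-k})$ and no
$(i,k)$ with $A_k\cap B(s_i,2^{-k})=\varnothing$. For each $k$ there is a least $i_k$ with $(i_k,k)\in Z$.
Then $(s_{i_k})_k$ is a Cauchy sequence with an explicit modulus, and its limit is a point of $A$ at
distance $d$ from $x$.

For the second claim let each $T_n$ have exactly one path, and consider $A_\cT\In\ell^2(I)$ and $w$
from~(\ref{eq:w}). The distance from $e_{n,\eps}$ to the line $\IR u_{n,p}$ is $\gamma_n$, regardless of
$p$. By $\Sigma^1_1$--induction the sequence of the first $m$ paths exists for each $m$. Hence the distance
from $w$ to $A_\cT$ exists and equals $(\sum_n4^{-n}\gamma_n^2)^{1/2}$. As above, the nearest point $y$
satisfies $y_{n,\eps}\neq0$ for all $n$, so it computes the sequence of all paths. For the trees with
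exactly one path from the proof of Lemma~\ref{lem:thin} this gives $\ACA_0$. Unique choice then follows
by~\cite[Lemma~V.5.4]{Sim09}.
\qed
\end{proof}

A sentence is a {\em theorem of hyperarithmetic analysis} if its $\omega$--models over $\RCA_0$ are
closed under hyperarithmetic reducibility and it holds in the model of the sets hyperarithmetic in any
given set. Both $\Sigma^1_1$--choice and unique choice have these properties~\cite{Mon06}, and
$\Pi^1_1$--separation is strictly weaker than $\Sigma^1_1$--choice~\cite{Mon08}.

\begin{corollary}
$\DP$ is a theorem of hyperarithmetic analysis that is strictly weaker than $\Sigma^1_1$--choice.
\end{corollary}

\end{document}
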